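\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}\newcommand{\ep}{\epsilon}\newcommand{\be}{\beta}\newcommand{\de}{\delta}\newcommand{\De}{\Delta}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\rate}{van.rate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\title[Fast cycles via the weights]{Fast cycles on perturbed weighted-homogeneous complete intersections: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

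\begin{document}

\begin{abstract}
A theorem of Kerner and Mendes produces fast cycles on perturbations of weighted-homogeneous complete intersections, with tangent cone, homotopy type and vanishing rate read off from the weights. We show that it is false as stated: a quadratic cone is a counterexample, and the claimed rate can fail even without any perturbation.

We prove the four conclusions after adding two hypotheses. The first is necessary, and is automatic for weighted-homogeneous germs. The second concerns only the rate, and cannot be omitted. Two hypotheses of the original are dropped. The proof lifts a few radial vector fields to the Milnor fibre. It needs no deformed foliation and no relative Andreotti--Frankel theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
A complex-analytic germ $X\subset(\C^N,o)$ is topologically the cone over its link. It is \emph{inner metrically conical} (IMC) if it is also bi-Lipschitz to that cone for the inner metrics. Curves always are. Birbrair and Fernandes \cite{BF} found the first surfaces that are not. For weighted-homogeneous surfaces the failure was tied to the two lowest weights in \cite{BFN}, and normal surfaces were settled in \cite{BNP}. Choking horns \cite{BFGO} give an obstruction in higher dimensions. For the outer metric, \cite{FMS} recovers the exponents of a Brieskorn--Pham germ from the sizes of its vanishing cycles.

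Kerner and Mendes defined fast cycles in all dimensions. Their main result, \cite[Theorem~4.6]{KM}, detects these cycles from the weights. We know of no other proof of it. This note repairs the statement and gives a short proof.

\subsection{The criterion}\label{Sec.Setting}
Fix rational weights, normalized so that
\[
1=\om_1=\dots=\om_r<\om_{r+1}\le\dots\le\om_N,\qquad \be:=\om_{r+1}.
\]
Let $X_o=V(f_p)\subset\C^N$ be a weighted-homogeneous complete intersection of dimension $n\ge2$, possibly non-reduced, with $(f_p)\subseteq(x)^2$. Let $X=V(f)$, $f=f_p+f_{>p}$, be a reduced perturbation by terms of higher weighted order. As in \cite{KM}, the section $X\cap V(x_1)$ is assumed to be a reduced singular complete intersection of dimension $n-1$. Put $l:=n-\dim_\C\Sing[X\cap V(x_1)]$.

Take the weighted norm $\rho(x)=\big(\sum|x_i|^{2d/\om_i}\big)^{1/2d}$, where all $d/\om_i$ are positive integers. For $0<t\ll\ep\ll1$ put $F_t:=X\cap\{x_1=t,\ \rho<\ep\}$. A \emph{spine} of $F_t$ is a compact subanalytic subset of real dimension $\le n-1$ whose inclusion into $F_t$ is a homotopy equivalence. We use three conditions.
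\begin{itemize}
\item[\bf(M)] $\Sing X\subset V(x_1)$, and $F_t$ is the Milnor fibre of the germ $X\cap V(x_1)$.
\item[\bf(S)] For some $R_0$ and all small $t$, the fibre $F_t$ has a spine inside $\{\rho<R_0t\}$.
\item[\bf(I)] $X_o\cap V(x_1,\dots,x_r)$ is an isolated complete intersection singularity (ICIS) of dimension $n-r$.
\end{itemize}
Condition (M) is assumption i of \cite[\S4.4.2]{KM}. It holds when $X$ and $X\cap V(x_1)$ are ICIS. Condition (S) then holds when $X=X_o$, and also when $X_o\cap V(x_1)$ is an ICIS (Corollary~\ref{Cor.S}).

\medskip\noindent
{\bf Theorem \ref{Thm.Main}.} \emph{Assume {\rm(M)}, {\rm(S)} and $\om_1<\om_l$. Then $X$ has a fast cycle, of dimension between $l$ and $n$, such that}
\begin{enumerate}
\item \emph{its tangent cone lies in $\R_{\ge0}\times\C^{r-1}$ and has dimension $\le r$;}
\item \emph{it has the homotopy type of the Milnor fibre of $X\cap V(x_1)$;}
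\item \emph{its vanishing rate is at least $\be$, if $r=1$ or {\rm(I)} holds;}
\item \emph{its vanishing rate is exactly $\be$, if {\rm(I)} holds.}
\end{enumerate}

\subsection{Comparison with the original statement}
This is not the statement of \cite{KM}, which contains neither (S) nor (I). That statement is false, so it cannot be proved at full strength. We read its part 2 as saying that the cycle includes into $F_t$ by a homotopy equivalence. The differences are as follows.
\begin{itemize}
\item Without (S) there may be no fast cycle as claimed, however part 2 is read (Example~\ref{Ex.Cone}). Moreover, (S) is necessary. The cycle of \cite{KM} is a compact family of arcs $t^\om(s+o(1))$, so their conclusion implies (S).
\item Without (I), parts 3 and 4 fail for a weighted-homogeneous isolated hypersurface singularity with $r=2$ (Example~\ref{Ex.Rate}). We do not claim that (I) is necessary in every case.
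\item Our cycle is a subanalytic family of spines. In general it cannot be an orbit $\R_{\ge0}Z$ of the weighted action, as asserted in \cite{KM} (Example~\ref{Ex.Orbit}).
\item We need neither their assumption ii, on $\Sing X_o$, nor the assumption on fibre dimensions in their part 4.
\end{itemize}
In particular, for $X=X_o$ we obtain parts 1 and 2 under exactly the hypotheses of \cite{KM}, and all four parts if also $r=1$.

\subsection{The method and its sources}
The overall plan is that of \cite{KM}. One takes the cycle in $F_t$, uses A'Campo's theorem to see that it is non-trivial, halves the dimension of its projection to $\C^{r-1}$, and bounds the rate by sections of that projection. Their argument rests on a deformed foliation \cite{KM2}, a criterion for foliated germs, algebraic approximation, and two relative Andreotti--Frankel--Hamm statements, one of them from \cite{K}. None of these is used here.

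The halving is done by Lemma~\ref{Lem.Squeeze}, one coordinate at a time. Pushing a fibration onto a star of segments through its critical values goes back to Lefschetz, and underlies L\^e's vanishing polyhedron \cite{LM}. Making the bad locus finite over the next coordinate space is a familiar device in affine vanishing theorems, see \cite{No}. Lemma~\ref{Lem.Generic} is a variant of Verdier's generic triviality \cite{Ve}, with Thom's condition used at infinity as in \cite{ST}. Hardt's triviality theorem takes the place of the foliation.

\section{Conventions and standard facts}

\subsection{}\label{Sec.Facts}
Subanalytic means globally subanalytic. The dimension of a subanalytic set is its real dimension, and $\dist$ is the Euclidean distance.
\begin{enumerate}[\bf i.]
\item (Subanalytic families, \cite{vdD}) For a subanalytic family $\{A_t\}_{t>0}$, let $\lim A_t$ be the set of limits of sequences $a_\nu\in A_{t_\nu}$ with $t_\nu\to0$. Then $\dim\lim A_t\le\dim A_t$ for small $t$. Every subanalytic surjection has a subanalytic section, possibly discontinuous. By Hardt's theorem, a subanalytic family of sets with finitely many marked subsets is subanalytically trivial over each piece of a finite subanalytic partition of the parameter space.

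\item (Pancakes, \cite{Ku}) A bounded subanalytic set is a finite union of subanalytic sets on each of which the inner and outer metrics are equivalent.

\item (Definitions, \cite[\S3]{KM}) Let $Y\subset X$ be a closed subanalytic germ, $T_Y$ its tangent cone, and $d_X$ the inner metric. The germ $Y$ is \emph{thin} if $\dim Y>\dim T_Y$. A subanalytic neighbourhood of $Y$ is \emph{hornic} if $d_X(x,Y)=O(\|x\|^a)$ on it, for some $a>1$. Its tangent cone is then $T_Y$. A thin germ is a \emph{fast cycle} if no homotopy preserving $\|x\|$ takes it, within a hornic neighbourhood, onto a non-thin germ.

The \emph{vanishing rate} $\rate_XY$ is the supremum of those $a$ for which some non-thin subanalytic germ $Y'\subset Y$ satisfies $d_X(x,Y')=O(\|x\|^a)$ on $Y$. In \cite{KM} these estimates are phrased along arcs, which is equivalent by curve selection.

\item (Andreotti--Frankel, \cite{AF}) Let $c<\ep$ be a regular value of $\rho$ on the manifold $F_t$. A small perturbation of $\rho^{2d}$ is a strictly plurisubharmonic Morse function, so $F_t\cap\{\rho\le c\}$ is built from handles of index $\le n-1$. Hence a smooth triangulation of it collapses to a polyhedron of dimension $\le n-1$ \cite{RS}. A secant approximation \cite[\S\S8--10]{Mu}, followed by the normal projection to $F_t$, moves this polyhedron slightly and makes it subanalytic.

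\item (Whitney implies Thom, \cite{BMM}, \cite{Pa}) Let $g$ be a holomorphic function on a complex-analytic set with a Whitney stratification in which $g^{-1}(0)$ is a union of strata. Then Thom's condition $a_g$ holds. We use it in the following form. If a smooth map is a submersion on the strata at all points of a compact set $K\subset g^{-1}(0)$, then near $K$ it is a submersion on the level sets of $g$ in the strata.

\item (Rescaling) Write $t^\om y=(t^{\om_1}y_1,\dots,t^{\om_N}y_N)$, so that $\rho(t^\om y)=t\rho(y)$. Let $q$ be a common denominator of the weights. The map $f^t(y):=t^{-p}f(t^\om y)$ is holomorphic in $(t^{1/q},y)$, and $f^0=f_p$. Put
\[
M_t:=t^{-\om}F_t=\{f^t=0,\ y_1=1,\ t\rho<\ep\},\qquad M_0:=X_o\cap\{y_1=1\}.
\]
Under (M), the set $M_t$ is smooth for small $t>0$, while $M_0$ may be singular.
\end{enumerate}

\subsection{Homology of the fibre}
\begin{Lemma}\label{Lem.Homology}
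Assume {\rm(M)}. Then $H_j(F_t;\Q)\ne0$ for some $j\ge l-1$.
\end{Lemma}
\begin{proof}
Since $X$ is a complete intersection, the vanishing cycles of $x_1|_X$ form a shifted perverse sheaf. Its support lies in $\Sing[X\cap V(x_1)]$, of dimension $n-l$. Hence $\tilde H^j(F_t;\Q)=0$ for $j<(n-1)-(n-l)=l-1$, see \cite[\S6.1]{Di}.

It remains to show that $F_t$ is not $\Q$-acyclic. As in \cite[\S2.3]{KM}, the Milnor fibre of $X\cap V(x_1)=V(g_1,\dots,g_c)$ means that of $g_1$ on $V(g_2,\dots,g_c)$, for generic generators $g_i$. The germ is singular, so $g_1\in(x)^2+(g_2,\dots,g_c)$. A'Campo's theorem \cite{AC} says that the monodromy of a function in the square of the maximal ideal has Lefschetz number $0$. On an acyclic fibre this number would be $1$.
\end{proof}

\subsection{Bounding the rate from above}
\begin{Lemma}\label{Lem.Upper}
Let $Y\subset X\cap\{x_1\in\R_{\ge0}\}$ be a closed subanalytic germ with slices $Y_t=Y\cap\{x_1=t\}$. Suppose $\dim T_Y\le r$ and $\rate_XY>a\ge1$. Let $w=(1,w_2,\dots,w_N)$ be rational, with all $w_i\ge1$. Then the projection of $\lim t^{-w}Y_t$ to the coordinates with $w_i\le a$ has dimension $\le r-1$.
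\end{Lemma}
\begin{proof}
Take a non-thin $Y'\subset Y$ with $\dist(x,Y')=o(\|x\|^a)$ on $Y$. Then $\dim Y'=\dim T_{Y'}\le r$, so $\dim Y'_t\le r-1$ for small $t$. Moving $x$ by $o(x_1^a)$ does not change a finite limit of $x_i/x_1^{w_i}$ when $w_i\le a$. Thus our projection lies in the limit of the projections of $t^{-w}Y'_t$. Apply \S\ref{Sec.Facts}.i.
\end{proof}

\section{Moving a spine}

In this section we assume (M).

\subsection{Transversality to the weighted spheres}
\begin{Lemma}\label{Lem.Transv}
Let $j\le r$, and suppose $X_o\cap V(x_1,\dots,x_j)$ is an ICIS of dimension $n-j$. Then for some $\eta>0$ the map $(x_1,\dots,x_j,\rho)$ is a submersion on $X$ at every small $x\neq o$ with $\|(x_1,\dots,x_j)\|\le\eta\rho(x)$.
\end{Lemma}
\begin{proof}
Along the compact set $X_o\cap V(x_1,\dots,x_j)\cap\{\rho=1\}$ the map $(f_p,x_1,\dots,x_j)$ is a submersion. Its differential kills the Euler field, and $d\rho$ does not. So $(f^\tau,x_1,\dots,x_j,\rho)$ is a submersion on a fixed neighbourhood of this set, for all small $\tau\ge0$. Put $\tau=\rho(x)$. If $\eta$ and $\tau$ are small, the point $\tau^{-\om}x$ lies in that neighbourhood.
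\end{proof}

\begin{Corollary}\label{Cor.S}
Condition {\rm(S)} holds if $X=X_o$, or if $X_o\cap V(x_1)$ is an ICIS of dimension $n-1$.
\end{Corollary}
\begin{proof}
There is an $R$, independent of $t$, such that $\rho|_{M_t}$ has no critical values $\ge R$. In the first case $M_t$ is open in $M_0$, on which the semialgebraic function $\rho$ has finitely many critical values. In the second case use Lemma~\ref{Lem.Transv} with $j=1$. So $F_t$ deformation-retracts to $F_t\cap\{\rho\le Rt\}$, and \S\ref{Sec.Facts}.iv applies.
\end{proof}

\subsection{Bad values lie near a hypersurface}
Let $\pi:\C^N\to\C^j$ be a linear map that depends only on $y_2,\dots,y_r$. Given $t$ and $R$, call a point of $M_t\cap\{\rho\le R\}$ \emph{$\pi$-bad} if it is a critical point of $\pi|_{M_t}$, or if it has $\rho=R$ and is a critical point of $(\pi,\rho)|_{M_t}$.

\begin{Lemma}\label{Lem.Generic}
There is an algebraic hypersurface $\De\subset\C^j$ with the following property. If $K\subset\C^j\setminus\De$ is compact, $R\ge R(K)$ and $0<t\le t(K,R)$, then no $\pi$-bad point lies over $K$.
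\end{Lemma}
\begin{proof}
Write $t=s^q$, and consider the analytic set
\[
\Gamma=\{(s,y,b)\in\C\times\C^N\times\PP^j:\ |s|^q\rho(y)<\ep,\ \ f^t(y)=0,\ \ (y_1,\pi(y))\text{ lies on the line }b\}.
\]
On $\Gamma\cap\{y_1=1\}$ we have $b=\pi(y)\in\C^j$, and the level sets of $s$ are the $M_t$. The group $\C^*$ acts on $\Gamma$ by $(\lambda^{-1}s,\lambda^{q\om}y,b)$. The canonical Whitney stratification of $\Gamma$ compatible with $\{s=0\}$ and $\{y_1=0\}$, see \cite{Te}, is invariant under this action.

The closure of a stratum contained in $\{s=0\}$ is an invariant analytic subset of $\C^N\times\PP^j$. So it is algebraic, by Chow's theorem, and it meets the compact set $\{0\}\times\PP^j$. Hence these strata are algebraic and finite in number. Let $\De$ be a hypersurface containing all critical values in $\C^j$ of $b$ on these strata.

The orbits keep $b$ fixed and change $\rho$. Therefore $(b,\rho)$ is a submersion on the strata along the compact set $\{s=y_1=0,\ \rho=1,\ b\in K\}$. Apply \S\ref{Sec.Facts}.v to the function $y_1$ on $\Gamma\cap\{s=0\}$, at the level $y_1=1/R$, and rescale by $R^\om$. We find that for large $R$ the map $(\pi,\rho)$ is a submersion on the strata of $M_0$ along $\{\rho=R,\ \pi\in K\}$.

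The orbits are transverse to $\{y_1=1\}$. So $\pi$ is a submersion on the strata of $M_0$ everywhere over $K$, and $\Gamma\cap\{y_1=1\}$ is Whitney stratified. Applying \S\ref{Sec.Facts}.v to the function $s$ on this set carries both properties from $M_0\cap\{\rho\le R\}$ to $M_t$.
\end{proof}

\subsection{The squeezing lemma}\label{Sec.Squeeze}
Put $k=r-1$. Let $z=(z_1,\dots,z_k)$ be linear coordinates on $\C^k_{y_2\dots y_r}$, and $\pi_j=(z_1,\dots,z_j)$. Take a polydisc $P=\{|z_j|\le R_j,\ j=1,\dots,k\}$, and put $P_j=\pi_j(P)$.

For a compact set $D_j\subset P_j$, let $D_j^*$ be the union of $P_{j-1}\times\{0\}$ and of all the segments from $(a,0)$ to $(a,u)\in D_j$. Put
\[
B(D_1,\dots,D_k):=\{z\in P:\ \pi_j(z)\in D_j^*\text{ for all }j\}.
\]
Suppose each $D_j$ is subanalytic, with finite fibres over $\C^{j-1}$. Once $z_1,\dots,z_{j-1}$ are fixed, $z_j$ is confined to finitely many segments. So in this case
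\begin{equation}\label{Eq.dimB}
\dim B(D_1,\dots,D_k)\le k.
\end{equation}

Now fix $R$ and a small $t>0$ with $Rt<\ep$. The set $W:=M_t\cap\{z\in P,\ \rho\le R\}$ is compact. Its \emph{faces} are its intersections with $\{|z_i|=R_i\}$ and with $\{\rho=R\}$. Let $D_j$ be the $\pi_j$-image of the set of $\pi_j$-bad points of $W$.

\begin{Lemma}\label{Lem.Squeeze}
Suppose $D_j\subset\{|z_j|<R_j\}$ for all $j$, and the interior of $W$ contains a spine of $M_t$. Then $W\cap z^{-1}(V)$ contains a spine of $M_t$, for every open neighbourhood $V$ of $B(D_1,\dots,D_k)$.
\end{Lemma}
\begin{proof}
Put $d_j=\dist(\pi_j,D_j^*)$. Choose $\de>0$ such that $V$ contains every point of $P$ at which all $d_j\le\de$. Fix $j$. Take a smooth function $\chi:\C^j\to[0,1]$ that is $0$ near $D_j^*$ and $1$ where $d_j\ge\de$. Consider the vector field $\xi=(0,\dots,0,-\chi z_j)$ on $\C^j$.

We claim that there is a smooth vector field $v$ on $M_t$, near $W$, such that
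\begin{itemize}
\item $d\pi_j(v)=\xi$;
\item $dz_i(v)=0$ near the face $|z_i|=R_i$, for each $i>j$;
\item $d\rho(v)=0$ near the face $\rho=R$.
\end{itemize}
The conditions are convex, so it is enough to satisfy them near each point of $W$. Near a $\pi_j$-bad point take $v=0$. At any other point, let $i>j$ be the largest index with $|z_i|=R_i$, and let $i=j$ if there is none. By hypothesis the point is not $\pi_i$-bad. So we can prescribe $d\pi_i(v)=(\xi,0,\dots,0)$, together with $d\rho(v)=0$ if the point has $\rho=R$. This proves the claim.

Cut $v$ off outside a neighbourhood of $W$. Its forward flow maps $W$ into $W$. On $W$ it fixes $z_1,\dots,z_{j-1}$ and shrinks $z_j$ radially. It does not increase $d_j$, because radial shrinking is $1$-Lipschitz and preserves $D_j^*$. As long as $d_j\ge\de$, the value $|z_j|\ge d_j$ decays exponentially. So after a finite time $d_j\le\de$ on the whole image of $W$.

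Run these flows in the order $j=1,\dots,k$. No flow changes the earlier $d_i$. We get a diffeomorphism $h$ of $M_t$, isotopic to the identity, with $h(W)\subset W\cap z^{-1}(V)$. Near the given spine, approximate $h$ in $C^1$ by a polynomial map followed by the normal projection to $M_t$. This analytic embedding takes the given spine to the required one.
\end{proof}

\section{Fast cycles from the weights}

\subsection{The main theorem}
We keep the setting of \S\ref{Sec.Setting}.

\begin{Theorem}\label{Thm.Main}
Assume {\rm(M)} and {\rm(S)}, and suppose $\om_1<\om_l$, that is, $r<l$. Then $X$ has a fast cycle $Y=\{o\}\cup\bigcup_{0<t\le t_o}Y_t$, with $Y_t\subset F_t$ and $l\le\dim Y\le n$, such that:
\begin{enumerate}
\item $T_Y\subset\R_{\ge0}\times\C^{r-1}\times\{0\}$ and $\dim T_Y\le r$.
\item Each $Y_t$ is a spine of $F_t$, and $\Link[Y]$ has the homotopy type of the Milnor fibre of $X\cap V(x_1)$.
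\item If $r=1$ or {\rm(I)} holds, then $\rate_XY\ge\be$.
\item If {\rm(I)} holds, then $\rate_XY=\be$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Step 1 places a spine close to a set of dimension $\le k=r-1$. Step 2 assembles the spines into $Y$, and Step 3 shows that $Y$ is fast. Steps 4 and 5 deal with the rate.

\medskip\noindent{\bf Step 1.}
We choose the coordinates $z$ by descending induction on $j=k,\dots,1$. Let $\De_j$ be the hypersurface of Lemma~\ref{Lem.Generic} for $\pi_j$. Change $z_1,\dots,z_j$ linearly so that the equation of $\De_j$ becomes monic in $z_j$. For $i>j$ the equation of $\De_i$ stays monic in $z_i$. Then choose $R_1,\dots,R_k$ successively, so large that $z(\{\rho\le R_0\})$ is interior to $P$ and $\De_j\cap P_j\subset\{|z_j|<R_j\}$.

Take $R\ge R_0$ large and then $t$ small. By Lemma~\ref{Lem.Generic}, each $D_j$ lies in any prescribed neighbourhood of $\De_j\cap P_j$. By (S), the interior of $W$ contains a spine. So Lemma~\ref{Lem.Squeeze} applies.

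We now construct subanalytic families $B_t\subset P$ and $U_t\subset F_t$, where $\dim B_t\le k$ and $U_t$ contains a spine. With $C_t:=t\cdot(\{1\}\times B_t\times\{0\})\subset\C^N$, they will satisfy
\begin{equation}\label{Eq.Close}
\sup_{x\in U_t}\dist(x,C_t)=
\begin{cases}O(t^\be)&\text{if $r=1$ or (I) holds,}\\ o(t)&\text{in general.}\end{cases}
\end{equation}
Note that on $t^\om W$, for fixed $R$, the coordinates $x_{r+1},\dots,x_N$ are $O(t^\be)$.

\begin{itemize}
\item If $r=1$, then $B_t$ is a point, and we take $U_t=t^\om W$.

\item Suppose (I) holds, and fix a large $R$. By Lemma~\ref{Lem.Transv} with $j=r$, the face $\rho=R$ has no bad points. A $\pi_j$-bad point is $\pi_i$-bad for all $i\ge j$, so it also avoids the faces $|z_i|=R_i$ with $i\ge j$. Thus the $\pi_j$-bad points of $W$ with given $z_1,\dots,z_{j-1}$ form a compact complex-analytic set in $\C^N$. Such a set is finite. By \eqref{Eq.dimB}, the set $B_t:=B(D_1,\dots,D_k)$ has dimension $\le k$. Take $U_t=t^\om\{y\in W:\ \dist(z,B_t)<t^{\be-1}\}$.

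\item Otherwise take the constant family $B_t=B(\De_1\cap P_1,\dots,\De_k\cap P_k)$, of dimension $\le k$ by \eqref{Eq.dimB}. By compactness, $B(D_1,\dots,D_k)$ lies in any prescribed neighbourhood of this set, for $R$ large and then $t$ small. So for each $\de>0$ the set
\[
U_{t,\de}=\{x\in F_t:\ \dist(x,C_t)<\de t\}
\]
contains a spine for all small $t$. Whether $U_{t,\de}$ contains a spine depends only on the subanalytic homeomorphism type of the pair $(F_t,U_{t,\de})$. By Hardt's theorem this is a subanalytic condition on $(t,\de)$. Hence $\de(t):=t+\inf\{\de:\ U_{t,\de}\text{ contains a spine}\}$ is subanalytic, and it tends to $0$. Take $U_t=U_{t,\de(t)}$.
\end{itemize}

\medskip\noindent{\bf Step 2.}
Trivialize the family $(F_t,U_t)$ subanalytically over some interval $(0,t_o]$, and transport one spine in $U_{t_o}$. We get a subanalytic family of spines $Y_t\subset U_t$, and a closed germ $Y$ with $Y\setminus o\cong Y_{t_o}\times(0,t_o]$. By the conic structure theorem, $\Link[Y]\hookrightarrow Y\setminus o$ is a homotopy equivalence. This gives part 2. Lemma~\ref{Lem.Homology} gives $l-1\le\dim Y_t\le n-1$, so $l\le\dim Y\le n$.

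By \eqref{Eq.Close}, $T_Y$ lies in the cone over $\{1\}\times\lim B_t\times\{0\}$. This cone has dimension $\le k+1=r$, which gives part 1. As $r<l$, the germ $Y$ is thin.

\medskip\noindent{\bf Step 3.}
For $t_o<\eta\ll\ep$ put $\Omega=X\cap\{\rho<\ep,\ |x_1|<\eta,\ \operatorname{Re}x_1>0\}$. By the Milnor--L\^e fibration theorem \cite{Le}, $x_1$ fibres $\Omega$ over a half-disc, with fibre $F_t$. So $\Link[Y]\hookrightarrow\Omega$ is a homotopy equivalence.

A hornic neighbourhood of $Y$ has tangent cone $T_Y$, and $x_1>0$ on $T_Y\setminus o$ by Step 2. So its punctured germ lies in $\Omega$. Suppose a hornic link-homotopy takes $Y$ onto a non-thin germ $\tilde Y$. Then $\dim\tilde Y=\dim T_{\tilde Y}\le r$. Up to homotopy, $\Link[Y]\hookrightarrow\Omega$ factors through $\Link[\tilde Y]$, which has dimension $\le r-1<l-1$. Hence $H_j(F_t;\Q)=0$ for all $j\ge l-1$, contrary to Lemma~\ref{Lem.Homology}. Thus $Y$ is a fast cycle.

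\medskip\noindent{\bf Step 4.}
Assume (I), and put $L=\lim t^{-\om}Y_t\subset M_0$. We enlarge the spines so that
\begin{equation}\label{Eq.Cell}
L\text{ contains an analytic cell on which } dy_2\wedge\dots\wedge dy_{r+1}\neq0 .
\end{equation}

The ICIS $X_o\cap V(x_1,\dots,x_r)$ has positive dimension, so it is reduced. Its ideal does not contain $x_{r+1}$, because $(f_p)\subseteq(x)^2$. So it has a point with $x_{r+1}\ne0$. The Euler field shows that $(f_p,x_1,\dots,x_{r+1})$ is a submersion there. Move this point slightly within $X_o\cap V(x_2,\dots,x_r)$ to get $x_1>0$, and rescale. We obtain $y^o\in M_0$ with $z(y^o)=0$, and we may assume that $R>\rho(y^o)$ in Step 1. Near $y^o$, the functions $y_2,\dots,y_{r+1}$ extend to a coordinate system valid on all the $M_t$, $0\le t\ll1$.

In these coordinates take a small real $r$-cube parallel to the real axes of $y_2,\dots,y_{r+1}$. Since $\dim L\le n-1$, we can choose it disjoint from $L$. It defines cubes $Q_t\subset W$ disjoint from $t^{-\om}Y_t$.

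The set $W$ is connected. Indeed, for large $R$ and small $t$, the fibres of $z:W\to P$, rescaled by $R^{-\om}$, are small deformations of our ICIS in its Milnor ball $\{\rho\le1\}$. Such fibres are non-empty and connected \cite[Chapter 5]{Lo}.

Join $Q_t$ to $t^{-\om}Y_t$ by a simple subanalytic arc in $W$ that meets each of them only at an endpoint. By Hardt's theorem this can be done in a trivial subanalytic family. The union is again a spine, since $r\le n-1$. Add the $z$-images of the cube and of the arc to $B_t$, which keeps $\dim B_t\le k$. The new spines lie within $O(t^\be)$ of $C_t$, Steps 2 and 3 apply to them, and \eqref{Eq.Cell} holds.

\medskip\noindent{\bf Step 5.}
Suppose $r=1$ or (I) holds. Then $\dim T_Y=r$. This is clear for $r=1$. Under (I), $T_Y$ is the cone over $\{1\}\times z(L)\times\{0\}$, and $\dim z(L)\ge k$ by \eqref{Eq.Cell}.

Choose a subanalytic map $\nu$ on $Y\setminus o$ with $\nu(Y_t)\subset C_t$ and $\|x-\nu(x)\|=O(x_1^\be)$. Cut $Y\setminus o$ into pancakes $Y^i$, and choose a subanalytic section $\sigma_i$ of each map $\nu:Y^i\to\nu(Y^i)$. Let $Y'$ be the closure of the union of their images. Then $\dim Y'\le\dim\bigcup_tC_t\le r$.

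For $x\in Y^i$, the points $x$ and $\sigma_i(\nu(x))$ lie in one pancake, at distance $O(x_1^\be)$. So $d_X(x,Y')=O(\|x\|^\be)$. In particular $T_{Y'}=T_Y$ has dimension $r$, and $Y'$ is non-thin. This proves part 3.

Under (I), the projection of $L$ to the coordinates $y_2,\dots,y_{r+1}$ has dimension $\ge r$, by \eqref{Eq.Cell}. Lemma~\ref{Lem.Upper}, with $w=\om$ and $a=\be$, gives $\rate_XY\le\be$. This proves part 4.
\end{proof}

\subsection{The exact rate in the isolated case}
When $X_o$ is an ICIS and $l=n$, the cube of Step 4 is not needed. The homology class alone forces the upper bound on the rate.

\begin{Proposition}
Suppose $X_o$ is an ICIS, $r<n$, and {\rm(I)} holds. Let $Y_t\subset F_t\cap\{\rho\le Rt\}$ be a subanalytic family of compact $(n-1)$-dimensional sets, each carrying a non-zero class of $H_{n-1}(F_t;\C)$. Then \eqref{Eq.Cell} holds. Hence, if $\dim T_Y\le r$, then $\rate_XY\le\be$.
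\end{Proposition}
\begin{proof}
The affine variety $M_0$ is smooth. It is connected, by the argument used for $W$ in Step 4. Take $R'>R$ beyond the critical values of $\rho|_{M_0}$. The family $M_t\cap\{\rho\le R'\}$, $0\le t\ll1$, is trivial. In the trivialization, $t^{-\om}Y_t$ lies in a neighbourhood that deformation-retracts to $L$. So $L$ carries a non-zero class of $H_{n-1}(M_0;\C)$.

Holomorphic forms compute the cohomology of a Stein manifold. So some holomorphic $(n-1)$-form has a non-zero integral over this class. Therefore $L$ contains an analytic $(n-1)$-cell on which this form does not vanish. The cell is totally real of maximal dimension, so no non-zero holomorphic form on $M_0$ restricts to zero on it. Apply this to $dy_2\wedge\dots\wedge dy_{r+1}$, which is non-zero at $y^o$. The last assertion follows from Lemma~\ref{Lem.Upper}.
\end{proof}

\subsection{Examples and counterexamples}
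Conditions (M), (S) and (I) hold for every higher-order perturbation of a Brieskorn--Pham singularity with $r<n$. So all four conclusions are valid for these germs. Each example below satisfies assumptions i and ii of \cite[Theorem 4.6]{KM}.

\begin{Example}[Condition (S) cannot be omitted]\label{Ex.Cone}
Take $\om=(1,2,3)$, $f_p=x_1x_3+x_2^2$ and $f_{>p}=x_3^2$. Both $X_o$ and $X$ are non-degenerate quadratic cones, and $X\cap V(x_1)$ is a node. Here $n=l=2$ and $r=1$, so \cite{KM} asserts a fast cycle tangent to the positive $x_1$-axis.

But near this ray $X$ is the straight cone over a small ball in its smooth link. Contract the ball to its centre. This gives a hornic link-homotopy, onto the ray, of any subanalytic germ tangent to the ray. So there is no such fast cycle.
\end{Example}

\begin{Example}[The cycle cannot always be an orbit]\label{Ex.Orbit}
Take $X=X_o=V(x_2x_4+x_3^2-x_1^4)$ and $\om=(1,1,2,3)$. Here $n=l=3$, $r=2$, and $M_0=\{y_2y_4+y_3^2=1\}$. The sphere $\{y_4=\bar y_2,\ y_3\in\R\}$ generates $H_2(M_0)$. It meets the line $\{y_2=0,\ y_3=1\}$ once, transversally.

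Let a compact set $Z\subset M_0\cap\{|y_4|<A\}$ carry a non-zero class of $H_2(M_0)$. For small $c$, the discs $\{y_2=c,\ y_3=\sqrt{1-cy_4},\ |y_4|\le A\}$ have boundary off $Z$. So they all have the same non-zero intersection number with this class. Hence $y_2(Z)$ contains a disc, and the tangent cone of the orbit $\R_{\ge0}Z$ has dimension $3>r$.

In particular, $M_0$ cannot be deformed into the $y_2$-preimage of a graph. So \cite[Theorem~1.1]{K}, which \cite{KM} uses to halve the dimension, fails for this morphism. This is why Lemma~\ref{Lem.Squeeze} only reaches a neighbourhood of $B$.
\end{Example}

\begin{Example}[Condition (I) cannot be omitted]\label{Ex.Rate}
Take
\[
X=X_o=V(x_2x_3^2+x_4^2+x_2^4-x_1^4),\qquad \om=(1,1,\tfrac32,2).
\]
Both $X$ and $X\cap V(x_1)$ have isolated singularities, and the projection to $\C^3_{x_1x_2x_3}$ is finite. Here $n=l=3$ and $r=2$, so \cite{KM} asserts the rate $\frac32$. We claim that every subanalytic germ $Y$ with properties 1 and 2 of Theorem~\ref{Thm.Main} has rate $\le\frac43$.

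Rescale by $w=(1,\frac43,\frac43,2)$. The fibres $N_t=t^{-w}F_t$ have equation $y_2y_3^2+y_4^2+t^{4/3}y_2^4=1$. On compact sets they converge smoothly to the smooth surface $N_0=\{y_2y_3^2+y_4^2=1\}$. This surface contains the isotopic spheres
\[
S_\lambda=\{y_2=\lambda\bar y_3^{\,2},\ \ y_4\in\R,\ \ \lambda|y_3|^4+y_4^2=1\},\qquad\lambda>0.
\]
The spheres $S_1$ and $S_2$ meet only at $(y_2,y_3,y_4)=(0,0,\pm1)$. Near each of these points they are the graphs of $\bar y_3^{\,2}$ and $2\bar y_3^{\,2}$, in the local coordinates $y_3,y_2$. Hence $S_1\cdot S_1=-4$.

Suppose the rate exceeds $\frac43$. The projection $(y_2,y_3)$ is finite on $N_0$, so Lemma~\ref{Lem.Upper} gives $\dim\lim t^{-w}Y_t\le1$. A generic small isotopy moves $S_1$ off this closed set. Transport the resulting sphere to $N_t$, for small $t$. It misses $t^{-w}Y_t$ and has self-intersection $-4$. So it is not homologous to a cycle in $t^{-w}Y_t$, which contradicts property 2.
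\end{Example}

\end{document}
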